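\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kb}{\overline{\Bbbk}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\title{K-stability of pointless Fano varieties in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

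\begin{document}

\begin{abstract}
Let $X$ be a Fano $n$-fold with klt singularities over a field of characteristic zero, and suppose that $X$ is not K-polystable. We prove that the index of $X$ divides the Todd denominator in dimension $n-2$, and that this is optimal for every $n$ and at every prime. If $n=3$, we prove that $X$ contains a rational point or a geometrically rational curve, so it has a point of degree at most $2$. If $X$ is a Gorenstein 4-fold, it has a point of degree at most $6$. Both bounds are sharp. They come from a rationally connected subvariety of codimension at least two, and we show that such a subvariety need not exist in dimension $9$. This extends a theorem of Abban, Cheltsov, Kishimoto and Mangolte on del Pezzo surfaces.
\end{abstract}

\maketitle
\tableofcontents

We work over a field $\Bbbk$ of characteristic zero. A \emph{Fano variety} is a geometrically integral normal projective variety $X$ with klt singularities and $-K_X$ ample. Its K-stability always refers to the geometric model $X_{\kb}$. Subvarieties are closed, integral and defined over $\Bbbk$. A variety is \emph{rationally connected} if it is geometrically integral and its resolution is rationally connected over $\kb$. A $\Bbbk$-point is an example.

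\section{Introduction}

A complex Fano variety carries a K\"ahler--Einstein metric exactly when it is K-polystable; see \cite{LXZ} for the singular case. Abban, Cheltsov, Kishimoto and Mangolte discovered that the failure of this property has arithmetic consequences. Their paper \cite{ACKM} has two main theorems. By the first, a del Pezzo surface with quotient singularities that is not K-polystable has a $\Bbbk$-point. By the second, the same holds for \emph{smooth} Fano 3-folds outside eight explicit cases. One of these is $C\times\mathbb{F}_1$, where $C$ is a pointless conic. The proof of the second theorem goes through the $105$ deformation families, so it does not reach singular 3-folds or higher dimensions.

We extend the first theorem to all dimensions and all klt singularities. Recall that the \emph{index} $\ind(X)$ is the greatest common divisor of the degrees of the closed points of $X$. Set
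$$
\mu(d)=\prod_{p\ \mathrm{prime}}p^{\lfloor d/(p-1)\rfloor}.
$$
This is the denominator of the $d$-th Todd polynomial. For $d=0,1,2,3,4$ it equals $1,2,12,24,720$.

\begin{mainthm}\label{thm:A}
Let $X$ be a Fano variety of dimension $n$ over $\Bbbk$ that is not K-polystable. Then the integers $\chi(V,\OO_V)$, where $V$ runs through the subvarieties of $X$ of codimension at least two, generate $\ZZ$. Consequently,
$$
\ind(X)\ \text{ divides }\ \mu(n-2).
$$
Conversely, for every $n\geqslant 2$ and every prime $p$, there is a smooth K-unstable Fano $n$-fold over a subfield of $\CC$ whose index is the $p$-part of $\mu(n-2)$.
\end{mainthm}

For comparison, the index of every Fano $n$-fold divides $\mu(n)$ by Riemann--Roch \cite{ELW,KollarELW}. Zhuang's results on destabilizing centers \cite{Zhuang} readily give $\mu(n-1)$ when $X$ is not K-polystable. The remaining step concerns centers that are divisors.

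A zero-cycle of small degree need not be effective. In low dimensions we obtain actual points.

\begin{mainthm}\label{thm:B}
Let $X$ be a Fano variety of dimension $n$ over $\Bbbk$ that is not K-polystable. Suppose that $n\leqslant 3$, or that $n=4$ and $K_X$ is Cartier. Then $X$ contains a rationally connected subvariety of codimension at least two. In particular:
\begin{enumerate}
\item if $n=2$, then $X$ has a $\Bbbk$-point;
\item if $n=3$, then $X$ contains a $\Bbbk$-point or a geometrically rational curve, so it has a closed point of degree at most $2$;
\item if $n=4$, then $X$ has a closed point of degree at most $6$.
\end{enumerate}
The bounds $2$ and $6$ are attained by smooth Fano varieties.
\end{mainthm}

Part (1) is the first theorem of \cite{ACKM}. Part (2) shows that pointless conics account for all exceptions in dimension three, whatever the singularities are.

\begin{corollary}\label{cor:conics}
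The following conditions on $\Bbbk$ are equivalent:
\begin{enumerate}
\item every Fano 3-fold over $\Bbbk$ without $\Bbbk$-points is K-polystable;
\item every smooth conic over $\Bbbk$ has a $\Bbbk$-point.
\end{enumerate}
\end{corollary}

A finite list of exceptions, as in the smooth case, does not exist. Example~\ref{ex:infinite} gives infinitely many families of pointless real Fano 3-folds with isolated quotient singularities and Picard rank one that are strictly K-semistable. One of them is terminal, so \cite[Corollary~1.1]{ACKM} does not extend to terminal 3-folds.

In \cite{NullA}, the authors of \cite{ACKM} replace rational points on smooth Fano 3-folds by fixed points of finite abelian groups. In this direction we obtain the following.

\begin{corollary}\label{cor:abelian}
Let a finite abelian group $A$ act on a complex Fano $n$-fold $X$ that is not K-polystable. Then the greatest common divisor of the lengths of the orbits divides $\mu(n-2)$. In particular, $A$ fixes a point if it is a $p$-group with $p\geqslant n$. If $n=3$, then $A$ has an orbit of length at most $2$.
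\end{corollary}

It is natural to hope that the first assertion of Theorem~\ref{thm:B} holds in every dimension, since this would explain the bound in Theorem~\ref{thm:A}. It does not.

\begin{mainthm}\label{thm:C}
For every prime $p\geqslant 5$, there is a K-unstable Fano variety of dimension $p+4$ over a subfield of $\CC$, with terminal quotient singularities, that contains no rationally connected subvariety of codimension at least two.
\end{mainthm}

\begin{remark}
The smallest dimension of a Fano variety that is not K-polystable and contains no such subvariety therefore lies between $4$ and $9$. We do not determine it.
\end{remark}

The main idea is that a rigid destabilizing divisor carries a rank one sheaf without cohomology. This generalizes the observation in \cite[\S3]{ACKM} that a $(-1)$-curve carries a line bundle of odd degree. A destabilizing divisor that moves either produces a smaller center or splits off a factor $\PP^1$. For surfaces, the corresponding step in \cite{ACKM} rests on \cite[Lemma~9.7]{Fujita2016}. We do not use the classification of Fano 3-folds.

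\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} recalls the known results that we need. Section~\ref{sec:all} treats destabilizing divisors and proves Theorem~\ref{thm:A}. Section~\ref{sec:low} proves Theorem~\ref{thm:B} and the corollaries. Section~\ref{sec:examples} shows that the bounds are sharp and proves Theorem~\ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

A geometrically integral normal projective variety $Z$ is \emph{of Fano type} if there is a klt pair $(Z_{\kb},\Theta)$ with $-(K_{Z_{\kb}}+\Theta)$ nef and big. Such a variety has rational singularities, satisfies $\chi(\OO_Z)=1$, and is rationally connected \cite{Zhang}.

\begin{lemma}\label{lem:center}
Let $X$ be a Fano variety, and let $\Gamma\sim_{\QQ}-\lambda K_X$ be an effective $\QQ$-divisor with $\lambda<1$. Suppose that $(X,\Gamma)$ is lc but not klt. Then one lc center $Z$ of $(X_{\kb},\Gamma_{\kb})$ is contained in all the others. It is defined over $\Bbbk$ and is of Fano type.
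\end{lemma}

\begin{proof}
Since $-(K_X+\Gamma)$ is ample, $H^1(\mathcal{I}_W)=0$ for every union $W$ of lc centers \cite[Theorem~11.1]{Fujino}. So any two lc centers meet, and their intersection is a union of lc centers \cite[Theorem~9.1]{Fujino}. Hence a minimal center $Z$ lies in all the others. Being unique, it is Galois invariant. It is normal, and subadjunction \cite{FG} gives a klt pair $(Z_{\kb},\Theta)$ with $K_{Z_{\kb}}+\Theta\sim_{\QQ}(K_X+\Gamma)|_{Z_{\kb}}$.
\end{proof}

Let $X$ be a Fano $n$-fold and set $L=-K_X$. Let $R=\bigoplus_m R_m$, where $R_m=H^0(X,mL)$ and $m$ runs through the multiples of the Cartier index of $L$. A prime divisor $E$ over $X$ defines the filtration $F^jR_m=\{s\in R_m\mid\ord_E(s)\geqslant j\}$. We write $\gr R$ for the associated graded ring, and set
$$
\beta(E)=A_X(E)-\frac{1}{L^n}\int_0^\infty\vol(L-uE)\,du.
$$
The divisor $E$ is \emph{special} if it induces a special test configuration. In this case $\gr R$ is finitely generated, and the central fiber $X_0=\Proj\gr R$ is a Fano variety. In particular, $X_0$ is normal.

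\begin{lemma}\label{lem:special}
Suppose that $X$ is not K-polystable. Then there is a geometrically irreducible special divisor $E$ over $X$ with $\beta(E)\leqslant 0$. Moreover, there is an effective $\QQ$-divisor $\Gamma_0\sim_{\QQ}-\lambda K_X$ over $\Bbbk$, with $\lambda<1$, such that $(X,\Gamma_0)$ is lc and $E$ is its only lc place.
\end{lemma}

\begin{proof}
If $X$ is K-semistable, then \cite[Theorem~1.1]{Zhuang} gives a non-product test configuration over $\Bbbk$ with zero Futaki invariant. It is special by \cite{LX}, and it comes from a geometrically irreducible divisor $E$ with $\beta(E)=0$ by \cite{Fujita2019}. If $X$ is K-unstable, then $\delta(X_{\kb})<1$ is computed by a geometrically irreducible divisor $E$ over $X$. This follows from \cite{LXZ,BHLLX}; see \cite[Theorem~1.2 and Postscript note]{Zhuang}. Such a divisor is special by \cite{BLZ}.

By a theorem of Zhuang \cite[Theorem~4.12]{Xu}, a special divisor is the only lc place of an lc pair $(X_{\kb},\Gamma)$ with $\Gamma\sim_{\QQ}-\lambda K_{X_{\kb}}$ and $\lambda<1$. Let $\Gamma_0$ be the average of the Galois conjugates of $\Gamma$.
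\end{proof}

\begin{lemma}[{\cite{ELW,KollarELW}}]\label{lem:ELW}
Let $\mathcal{G}$ be a coherent sheaf on a projective variety $X$ whose support has dimension at most $d$. Then $\ind(X)$ divides $\mu(d)\chi(\mathcal{G})$.
\end{lemma}

\begin{proof}
By d\'evissage, the class of $\mathcal{G}$ in the Grothendieck group is an integer combination of classes $[Rg_*\OO_W]$, where $g\colon W\to X$ is a morphism from a smooth projective variety of dimension $e\leqslant d$. By Riemann--Roch, $\mu(e)\chi(\OO_W)$ is the degree of an integer polynomial in the Chern classes of $W$. So it is the degree of a zero-cycle on $X$. Finally, $\mu(e)$ divides $\mu(d)$.
\end{proof}

\begin{theorem}[{Hogadi--Xu \cite{HX}}]\label{thm:HX}
Let $W\to B$ be a proper dominant morphism of varieties over $\Bbbk$. Suppose that $B$ is klt and the generic fiber is rationally connected. Then the fiber over any scheme point $b\in B$ contains a rationally connected subvariety defined over $\Bbbk(b)$.
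\end{theorem}

\section{Fano varieties of arbitrary dimension}\label{sec:all}

Let $X$ be a Fano $n$-fold that is not K-polystable, and let $E$, $\Gamma_0$ and $\lambda$ be as in Lemma~\ref{lem:special}. By Lemma~\ref{lem:center}, the center of $E$ on $X$ is of Fano type. In the next two subsections we assume that this center is a divisor, and denote it by $D$. Thus $(X,\Gamma_0)$ is plt, $\lfloor\Gamma_0\rfloor=D$ and $\beta(D)\leqslant 0$.

The divisor $D$ need not be $\QQ$-Cartier. However, $X$ is klt, so the algebras $\bigoplus_{m\geqslant0}\OO_X(\pm mD)$ are finitely generated \cite{BCHM}. They give small birational morphisms $Y^{\pm}\to X$ such that the strict transform of $\pm D$ is $\QQ$-Cartier and relatively ample.

\subsection{Divisors that move}

\begin{lemma}\label{lem:moving}
Suppose that $h^0(X,\OO_X(D))\geqslant 2$. Then either $X$ contains a subvariety of Fano type of codimension at least two, or $X\cong D\times\PP^1$.
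\end{lemma}

\begin{proof}
There are an effective divisor $D'\neq 0$, whose support does not contain $D$, and a function $t\in\Bbbk(X)$ with $\mathrm{div}(t)=D-D'$. For $j\geqslant 0$, multiplication by $t^{-1}$ gives an injection
$$
F^{j+1}R_m/F^{j+2}R_m\hookrightarrow F^jR_m/F^{j+1}R_m.
$$
So $\dim F^jR_m$ is convex in $j$, and $v(u)=\vol(L-uD)$ is convex in $u$. Let $\tau$ be the supremum of $\ord_D(G)$ over all effective $\QQ$-divisors $G\sim_{\QQ}L$. Then $v(u)=0$ for $u>\tau$, so $v(u)\leqslant L^n(1-u/\tau)$ on $[0,\tau]$. Since $\beta(D)\leqslant 0$, we get
\begin{equation}\label{eq:tau}
1\leqslant\frac{1}{L^n}\int_0^\tau v(u)\,du\leqslant\frac{\tau}{2}.
\end{equation}

\emph{Case $\tau>2$.} Write $L\sim_{\QQ}cD+G'$, where $c>2$ and $G'$ is effective and does not contain $D$. Set
$$
\Gamma_1=D+D'+\frac{2}{c}G'\sim_{\QQ}\frac{2}{c}L,\qquad \Gamma_s=(1-s)\Gamma_0+s\Gamma_1.
$$
On a common log resolution, the log discrepancies with respect to $(X,\Gamma_s)$ are affine functions of $s$. That of $D$ is identically zero. All the others are positive at $s=0$, and those of the components of $D'$ are non-positive at $s=1$. Let $s\in(0,1]$ be the first value at which one of the others vanishes. Then $s$ is rational, $(X,\Gamma_s)$ is lc, and it has an lc center different from $D$. The center given by Lemma~\ref{lem:center} lies in this center and in $D$. So it has codimension at least two.

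\emph{Case $\tau=2$.} Equality holds in \eqref{eq:tau}, so $v(u)=L^n(1-u/2)$ on $[0,2]$. For small $u>0$ the divisor $L-uD$ is ample on $Y^-$, which gives $v'(0)=-nL^{n-1}\cdot D$. Therefore
\begin{equation}\label{eq:degree}
L^n=2nL^{n-1}\cdot D=H^n,
\end{equation}
where $H$ is the ample $\QQ$-divisor $L|_D\boxtimes\OO_{\PP^1}(2)$ on $D\times\PP^1$. The section ring of $H$ is
$$
B=\bigoplus_m\bigoplus_{j=0}^{2m}H^0\big(D,mL|_D\big)x^j.
$$
We have $F^{2m+1}R_m=0$. So sending the class of $s\in F^jR_m$ to $(t^{-j}s)|_D\,x^j$ defines an injective homomorphism of graded rings $\varphi\colon\gr R\to B$. It gives a dominant rational map $\psi\colon D\times\PP^1\dashrightarrow X_0$.

We claim that $\psi$ is an isomorphism. For $m$ sufficiently divisible, $\psi$ is given by a linear subsystem of $|mH|$, and its image $X_0$ has degree $m^nL^n$. Let $\nu$ be the normalized blowup of the base ideal, and write $\nu^*(mH)\sim M+N$, where $M$ is free and $N$ is the fixed part. Then $M^n=\deg(\psi)\,m^nL^n\geqslant(mH)^n$ by \eqref{eq:degree}. On the other hand,
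$$
(mH)^n-M^n=\sum_{i=0}^{n-1}\big(\nu^*(mH)\big)^i\cdot M^{n-1-i}\cdot N.
$$
All terms are non-negative. If $N\neq0$, then one of them is positive, because $M+\nu^*(mH)$ is ample. Hence $N=0$ and $\deg(\psi)=1$. So $\psi$ is a finite birational morphism. As $X_0$ is normal, the claim follows.

Thus $\varphi$ is bijective in all sufficiently divisible degrees $m$. For these $m$, it identifies $P_m=F^{2m}R_m$ with $H^0(D,mL|_D)$, compatibly with multiplication. The non-zero elements of $t^{-i}P_m$ vanish along $D$ to order exactly $2m-i$. Comparing dimensions, we get
$$
R_m=\bigoplus_{i=0}^{2m}t^{-i}P_m.
$$
So $R$ and $B$ have isomorphic Veronese subrings, and $X\cong D\times\PP^1$.
\end{proof}

\subsection{Rigid divisors}

\begin{lemma}\label{lem:rigid}
Suppose that $h^0(X,\OO_X(D))=1$. Let $D^+$ be the strict transform of $D$ on $Y^+$. Then $D^+$ is of Fano type, and it carries a reflexive sheaf $\mathcal{F}$ of rank one with $H^i(D^+,\mathcal{F})=0$ for all $i$. If $K_X$ is Cartier, then $\mathcal{F}$ is the tensor product of $\omega_{D^+}$ and the pullback of $\OO_X(L)$.
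\end{lemma}

\begin{proof}
Write $f\colon Y\to X$ for $Y^+\to X$. Since $f$ is small, the pair $(Y,f_*^{-1}\Gamma_0)$ is plt. Hence $D^+$ is normal, and adjunction gives a klt pair $(D^+,\Theta)$ with
$$
-(K_{D^+}+\Theta)\sim_{\QQ}(1-\lambda)f^*L|_{D^+}.
$$
This divisor is nef and big, so $D^+$ is of Fano type.

For a small rational $\epsilon>0$, the pair $(Y,(1-\epsilon)D^+)$ is klt, and
$$
D^+-\big(K_Y+(1-\epsilon)D^+\big)\sim_{\QQ}f^*L+\epsilon D^+
$$
is ample. By Kawamata--Viehweg vanishing, $\OO_Y(D^+)$ has no higher cohomology. Neither does $\OO_Y$, and both sheaves have $h^0=1$. So all cohomology groups of
$$
\mathcal{F}=\OO_Y(D^+)/\OO_Y
$$
vanish. This is an $\OO_{D^+}$-module of rank one. The sheaves $\OO_Y$ and $\OO_Y(D^+)$ are Cohen--Macaulay \cite[Corollary~5.25]{KM}. Hence $\mathcal{F}$ is Cohen--Macaulay of dimension $n-1$, and so it is reflexive on the normal variety $D^+$. The last assertion follows from $\omega_{D^+}\cong\OO_Y(K_Y+D^+)/\OO_Y(K_Y)$ and $K_Y=-f^*L$.
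\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}

\begin{corollary}\label{cor:dichotomy}
Let $X$ be a Fano variety that is not K-polystable. Then one of the following holds:
\begin{enumerate}
\item[(i)] $X$ contains a subvariety $Z$ of Fano type of codimension at least two;
\item[(ii)] there are a birational morphism $D^+\to D$ onto a divisor in $X$ and a sheaf $\mathcal{F}$ on $D^+$ with the properties stated in Lemma~\ref{lem:rigid}.
\end{enumerate}
\end{corollary}

\begin{proof}
If the center of $E$ is not a divisor, then (i) holds. By Lemmas~\ref{lem:moving} and~\ref{lem:rigid}, it remains to treat the case $X\cong D\times\PP^1$. Then $D$ is a Fano variety. It is not K-polystable, since products of K-polystable Fano varieties are K-polystable \cite{ZhuangProduct}. By Lemmas~\ref{lem:special} and~\ref{lem:center}, it contains a subvariety $Z\neq D$ of Fano type. Then $Z\times\{0\}$ satisfies (i).
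\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $J\subset\ZZ$ be the ideal generated by the integers $\chi(V,\OO_V)$ with $\dim V\leqslant n-2$. By d\'evissage, it contains the Euler characteristic of every coherent sheaf on $X$ supported in dimension at most $n-2$.

In case (i) of Corollary~\ref{cor:dichotomy}, we have $1=\chi(\OO_Z)\in J$. In case (ii), the class $[\OO_{D^+}]-[\mathcal{F}]$ in the Grothendieck group of coherent sheaves on $D^+$ has rank zero. So it is an integer combination of classes of sheaves supported in dimension at most $n-2$. The same is true of its derived pushforward to $X$. Hence
$$
1=\chi(\OO_{D^+})-\chi(\mathcal{F})\in J.
$$
Now Lemma~\ref{lem:ELW} shows that $\ind(X)$ divides $\mu(n-2)$. The converse is Example~\ref{ex:sharp}.
\end{proof}

\section{Singular Fano 3-folds and 4-folds}\label{sec:low}

To prove Theorem~\ref{thm:B}, we have to find a rationally connected subvariety of $D^+$ other than $D^+$ itself.

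\subsection{Surfaces with big anticanonical divisor}

\begin{lemma}\label{lem:degree}
Let $S$ be a smooth del Pezzo surface of degree $d$ with $\Pic(S)=\ZZ K_S$. Let $S'\to S$ be the blowup of a closed point $P$ of degree $e$. If $-K_{S'}$ is big, then $e\leqslant d$.
\end{lemma}

\begin{proof}
Some effective $\QQ$-divisor that is $\QQ$-linearly equivalent to $-K_S$ has multiplicity greater than $1$ at $P$. So one of its $\Bbbk$-irreducible components $C\in|-aK_S|$ has multiplicity $m\geqslant a+1$ at $P$. The reduced curve $C_{\kb}$ has at most $-K_S\cdot C=ad$ components. Therefore the strict transform $C'$ of $C$ satisfies
$$
2ad\geqslant 2\chi(\OO_{C'})=-C'\cdot(C'+K_{S'})=em(m-1)-a(a-1)d.
$$
Thus $em(m-1)\leqslant a(a+1)d\leqslant m(m-1)d$.
\end{proof}

\begin{lemma}\label{lem:surface}
Let $T$ be a smooth projective geometrically rational surface with $-K_T$ big. Suppose that $T$ contains neither a $\Bbbk$-point nor a geometrically rational curve. Then there is a prime $p$ such that $\chi(T,N)\equiv1\pmod p$ for every line bundle $N$ on $T$.
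\end{lemma}

\begin{proof}
Let $h\colon T\to S$ be a birational morphism to a $\Bbbk$-minimal surface. Then $S$ also contains no $\Bbbk$-point and no geometrically rational curve. The morphism $h$ is a composition of blowups of closed points $P_i$. Write $N=h^*N_0+\sum m_iE_i$, where the $E_i$ are the total transforms of the exceptional curves. Then
$$
\chi(T,N)=\chi(S,N_0)-\sum\deg(P_i)\frac{m_i(m_i-1)}{2}.
$$
The degree of $P_i$ is a multiple of the degree of its image in $S$. So it is enough to find a prime $p$ such that
\begin{enumerate}
\item[(a)] $\chi(S,N_0)\equiv1\pmod p$ for all $N_0\in\Pic(S)$;
\item[(b)] $p$ divides the degree of every point of $S$ over which $h$ is not an isomorphism.
\end{enumerate}
By \cite{Iskovskikh}, either $S$ has Picard rank two and admits a conic bundle $\pi\colon S\to C$ over a smooth conic, or $S$ is a del Pezzo surface of Picard rank one.

In the first case $C(\Bbbk)=\varnothing$, since otherwise a general fiber over a $\Bbbk$-point would be a geometrically rational curve. So all closed points of $C$, and hence of $S$, have even degree. This gives (b) with $p=2$. It also shows that all intersection numbers on $S$ are even, so that $N_0\mapsto\chi(N_0)-1$ is a homomorphism $\Pic(S)\to\ZZ/2$. The generic fiber of $\pi$ is a pointless conic, since $\pi$ has no section. The fibers over closed points are integral, since the Picard rank is two. Hence $\Pic(S)$ is generated by $K_S$ and $\pi^*\Pic(C)$. Now $\chi(K_S)=1$, and $\chi(\pi^*M)=1+\deg M$ is odd for $M\in\Pic(C)$. This gives (a).

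In the second case $\Pic(S)=\ZZ K_S$. Otherwise $S_{\kb}$ would be a plane or a quadric with its hyperplane class in $\Pic(S)$, and a general member of this class would be a geometrically rational curve. Set $d=K_S^2$. Since
$$
\chi(-aK_S)=1+d\,\frac{a(a+1)}{2},
$$
condition (a) holds for every prime $p$ dividing $d$. We have $d\neq1$, as $S(\Bbbk)=\varnothing$.

If $d\geqslant4$, then $\ind(S)\neq1$, because a del Pezzo surface of degree at least $4$ and index $1$ has a rational point \cite{Coray,CT}. Any prime dividing $\ind(S)$ divides $d$ and satisfies (b). If $d\in\{2,3\}$, then a point as in (b) has degree $e\leqslant d$ by Lemma~\ref{lem:degree}. We have $e\neq1$, and a cubic surface with a point of degree $2$ has a rational point. So $e=d$, and we take $p=d$.
\end{proof}

\subsection{Threefolds of Fano type}

The next lemma is used only for $n=4$.

\begin{lemma}\label{lem:threefold}
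Let $W$ be a 3-fold of Fano type, and let $M$ be a nef and big line bundle on $W$ with $H^0(W,\omega_W\otimes M)=0$. Then $W$ contains a rationally connected subvariety of dimension at most $2$.
\end{lemma}

\begin{proof}
Let $T\to W$ be a resolution, and denote the pullback of $M$ by the same letter. Then $H^0(T,K_T+M)=0$. By Kawamata--Viehweg vanishing and Serre duality, $\chi(T,-M)=0$. Vanishing on $W$ and Riemann--Roch on $T$ now give
$$
h^0(T,M)=\chi(T,M)+\chi(T,-M)=2-\tfrac12K_W\cdot M^2>0.
$$
Fix a divisor $G\in|M|$ on $T$.

We claim that $K_T+M$ is not pseudo-effective. Otherwise, by Andreatta's results on the first reduction \cite[\S\S4--5]{Andreatta}, there are a $\QQ$-factorial terminal 3-fold $T'$ over $\kb$ and a nef and big Cartier divisor $M'$ on it such that $K_{T'}+M'$ is nef and
$$
h^0(T',K_{T'}+M')=h^0(T,K_T+M)=0.
$$
But H\"oring \cite[Theorem~1.5]{Horing} proved that $H^0(T',K_{T'}+M')\neq0$ whenever $T'$ is a $\QQ$-factorial canonical projective 3-fold, $M'$ is nef, big and Cartier, and $K_{T'}+M'$ is nef. The claim follows.

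Choose a klt boundary on $T$ that is $\QQ$-linearly equivalent to $M$, and run the $(K_T+M)$-Minimal Model Program over $\Bbbk$. It ends with a Mori fiber space $V\to B$, where $V$ is klt. Let $G_V$ be the pushforward of $G$. It is big, so it is ample over $B$. So is $-(K_V+G_V)$. Thus the generic fiber $V_\eta$ is a Fano variety over $\Bbbk(B)$, and $G_V$ restricts to a non-zero integral divisor $G_\eta\sim_{\QQ}-\gamma K_{V_\eta}$ with $\gamma<1$.

The log canonical threshold $c$ of $G_\eta$ is at most $1$. Lemma~\ref{lem:center}, applied to $cG_\eta$, gives a rationally connected subvariety of $V_\eta$ of positive codimension. Its closure $Z\subsetneq V$ is rationally connected by \cite{GHS}, because $B$ is.

Let $\widehat{T}$ be a common resolution of $T$ and $V$. Apply Theorem~\ref{thm:HX} to $\widehat{T}\to V$ at the generic point of $Z$, and use \cite{GHS} again. We obtain a rationally connected subvariety of $\widehat{T}$ that maps onto $Z$. It has dimension at most $2$, and we take its image in $W$.
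\end{proof}

\subsection{The proof of Theorem~\ref{thm:B}}

We may assume that we are in case (ii) of Corollary~\ref{cor:dichotomy}. It is enough to find a rationally connected subvariety of $D^+$ of dimension at most $n-2$, and to take its image in $X$.

If $n=2$, then $D^+$ is a smooth conic and $\mathcal{F}$ is a line bundle of degree $-1$. So $D^+\cong\PP^1$ has a $\Bbbk$-point.

If $n=3$, let $g\colon T\to D^+$ be the minimal resolution. The crepant pullback of the boundary $\Theta$ to $T$ is effective, so $-K_T$ is big. Let $N$ be the line bundle $(g^*\mathcal{F})^{\vee\vee}$. Then $g_*N=\mathcal{F}$, because $\mathcal{F}$ is reflexive. Locally over $D^+$, generators of $\mathcal{F}$ give a map $\OO_T^{\oplus r}\to N$ whose cokernel has finite length. As $R^1g_*\OO_T=0$ and the fibers of $g$ have dimension at most one, we get $R^1g_*N=0$. Thus $\chi(T,N)=\chi(D^+,\mathcal{F})=0$. By Lemma~\ref{lem:surface}, the surface $T$ contains a $\Bbbk$-point or a geometrically rational curve. Hence so does $D^+$.

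If $n=4$ and $K_X$ is Cartier, apply Lemma~\ref{lem:threefold} to $D^+$ and the pullback of $-K_X$.

It remains to bound the degrees of points. A conic has a point of degree at most $2$. A minimal geometrically rational surface has a point of degree at most $6$. Indeed, a conic bundle over a conic has a point of degree at most $4$. On a del Pezzo surface of degree $d\leqslant6$, two general anticanonical curves meet in a scheme of length $d$. On a form of $\PP^2$ or $\PP^1\times\PP^1$, a general vector field vanishes on a scheme of length $3$ or $4$. The Lang--Nishimura lemma now gives (2) and (3). For sharpness, see Example~\ref{ex:sharp}. \qed

\medskip
Corollary~\ref{cor:conics} follows from Theorem~\ref{thm:B}(2) and the example $C\times\mathbb{F}_1$.

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
We use a standard twisting argument. Write $A=\prod_{i=1}^r\ZZ/d_i$, set $\Bbbk=\CC((t_1))\cdots((t_r))$, and let $K=\Bbbk(t_1^{1/d_1},\ldots,t_r^{1/d_r})$, so that $\mathrm{Gal}(K/\Bbbk)=A$. The twist $X'=X_K/A$ is a Fano variety over $\Bbbk$ that is not K-polystable. By Theorems~\ref{thm:A} and~\ref{thm:B}, it is enough to show that a point of $X'$ over an extension $\Bbbk'$ of degree $e$ gives an orbit whose length divides $e$.

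Set $K'=K\Bbbk'$ and $A'=\mathrm{Gal}(K'/\Bbbk')\subset A$. The index of $A'$ divides $e$, and the point gives an $A'$-equivariant morphism $\mathrm{Spec}(K')\to X$. The natural henselian valuation of $\Bbbk$ extends uniquely to $K'$, with residue field $\CC$. Its center on $X$ is a point fixed by $A'$.
\end{proof}

\section{Examples of pointless Fano varieties}\label{sec:examples}

\subsection{Sharpness}

\begin{example}\label{ex:sharp}
The product of $\mathbb{F}_1$ with any Fano variety is K-unstable \cite{ZhuangProduct}. Fix $n\geqslant2$ and a prime $p$, and set $j=\lfloor(n-2)/(p-1)\rfloor$. Let $\Bbbk=\overline{\QQ}(a_1,b_1,\ldots,a_j,b_j)$ be a rational function field. Let $S_i$ be the Severi--Brauer variety of the symbol algebra $(a_i,b_i)$ of degree $p$. The tensor product of these algebras is a division algebra of degree $p^j$, and it is split by the residue field of any point of $S_1\times\cdots\times S_j$. So the $n$-fold
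$$
\mathbb{F}_1\times S_1\times\cdots\times S_j\times\PP^{n-2-j(p-1)}
$$
has index $p^j$. This completes the proof of Theorem~\ref{thm:A}.

Similarly, $\mathbb{F}_1\times C$ has no point of degree less than $2$ if $C$ is a pointless conic. There are smooth sextic del Pezzo surfaces $S$ of index $6$ (see \cite{AB,KY}), and then $\mathbb{F}_1\times S$ has no point of degree less than $6$.
\end{example}

\begin{example}\label{ex:infinite}
For an odd integer $a\geqslant3$, consider the quasi-smooth hypersurface
$$
X_a=\big\{x_1^{2a}+x_2^{2a}+z^a+y_1^2+y_2^2=0\big\}\subset\PP(1,1,2,a,a).
$$
It is a Fano 3-fold of Picard rank one, with $-K_{X_a}=\OO(4)$ and $(-K_{X_a})^3=64/a$. Its singularities are two points of type $\frac1a(1,1,2)$. They are terminal for $a=3$.

The antilinear map
$$
\sigma(x_1,x_2,z,y_1,y_2)=(-\bar x_2,\bar x_1,\bar z,-\bar y_2,\bar y_1)
$$
preserves the affine cone over $X_a$, and $\sigma^2$ is the weighted action of $-1\in\CC^*$. So $\sigma$ defines a real form of $X_a$. If $\sigma(v)=\zeta\cdot v$ with $\zeta\in\CC^*$, then $(-1)\cdot v=|\zeta|^2\cdot v$. Then all coordinates of odd weight vanish, and the equation gives $z=0$. Hence this real form is pointless.

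Rescaling $x_1$ and $x_2$ gives a special test configuration with central fiber $\{z^a+y_1^2+y_2^2=0\}$. This fiber is the quotient of $\PP^3$ by $\ZZ/a$ acting with weights $(0,0,1,-1)$. The action is free in codimension one, so the quotient is K\"ahler--Einstein. Thus the test configuration has zero Futaki invariant, and $X_a$ is K-semistable by openness \cite{BLX}. The central fiber is singular along a curve, so it is not isomorphic to $X_a$. Therefore $X_a$ is not K-polystable.
\end{example}

\subsection{The proof of Theorem~\ref{thm:C}}

Let $A$ be a finite abelian group, let $U$ be a faithful complex representation of $A$, and set $\Bbbk=\CC(U)^A$. For a quasi-projective complex scheme $P$ with an $A$-action, let $P^{\mathrm{tw}}=P_{\CC(U)}/A$ be its twist over $\Bbbk$.

\begin{lemma}\label{lem:twist}
Suppose that $P$ is projective and that $P^{\mathrm{tw}}$ contains a rationally connected subvariety $W$ of dimension $w$. Then $P$ contains an $A$-invariant rationally connected subvariety of dimension at most $w$.
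\end{lemma}

\begin{proof}
We use induction on $w$. The subvariety $W_{\CC(U)}\subset P_{\CC(U)}$ defines an equivariant rational map from $U$ to the Hilbert scheme of $P$. Resolve it by a sequence $U'\to U$ of blowups with smooth invariant centers. The origin of $U$ is fixed, and $A$ has an eigenvector in every non-zero representation. So $U'$ has a fixed point $o$.

Let $\mathcal{W}\subset P\times U'$ be the resulting flat family. Its fiber over $o$ is supported on an invariant closed subset $\Sigma\subset P$ of dimension $w$. Apply Theorem~\ref{thm:HX} to $\mathcal{W}^{\mathrm{tw}}\to(U')^{\mathrm{tw}}$ at the $\Bbbk$-point $o$. We obtain a rationally connected subvariety $W'\subset\Sigma^{\mathrm{tw}}$. If $\dim W'<w$, we conclude by induction. Otherwise $W'$ is a geometrically irreducible component of $\Sigma^{\mathrm{tw}}$. Then it is the twist of an invariant component of $\Sigma$, and this component is rationally connected.
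\end{proof}

Fix a prime $p\geqslant5$ and set $n=p+4$. Let $w_0,\ldots,w_n$ be the weights consisting of $6$ repeated $p-3$ times, $3$ repeated four times and $2$ repeated four times. Their sum is $6p+2$. Set $d_i=6p/w_i$ and
$$
P=\big\{x_0^{d_0}+\cdots+x_n^{d_n}=0\big\}\subset\PP(w_0,\ldots,w_n).
$$
Then $P$ is a quasi-smooth complex hypersurface of dimension $n-1$, and $-K_P=2H$ for $H=\OO_P(1)$. The group $A=\prod\boldsymbol{\mu}_{d_i}$ acts diagonally on $P$ and on $U=\CC^{n+1}$.

\begin{lemma}\label{lem:Fermat}
The only $A$-invariant rationally connected subvariety of $P$ is $P$ itself.
\end{lemma}

\begin{proof}
Let $W\neq P$ be such a subvariety, of dimension $w\leqslant p+2$. Let $I$ be the set of coordinates that do not vanish identically on $W$, and let $P_I\subset P$ be the locus where the other coordinates vanish. Then $W\subset P_I$ and $w\leqslant|I|-2$.

Every $d_i$ is divisible by $p$. The subgroup $\boldsymbol{\mu}_p^I\subset A$ acts on the open torus of $\PP(w_i\mid i\in I)$ by translations, through a quotient of rank $|I|-1$. This quotient acts faithfully on $W$. Koll\'ar and Zhuang \cite[Corollary~11]{KZ} proved that an abelian $p$-group acting faithfully on a rationally connected variety of dimension $w$ has rank at most $pw/(p-1)$. Since $w\leqslant p+2<2(p-1)$, we get
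$$
w+1\leqslant|I|-1\leqslant w+\Big\lfloor\frac{w}{p-1}\Big\rfloor\leqslant w+1.
$$
Hence $w=|I|-2\geqslant p-1$. So $W=P_I$, and the number of coordinates outside $I$ is between one and four.

We show that $P_I$ is not rationally connected. Set
$$
c=6p-\sum_{i\in I}w_i=\sum_{i\notin I}w_i-2\geqslant0.
$$
Suppose that $c\neq1$. Then there is a monomial of degree $c$ in the coordinates from $I$. This is clear if both weights $2$ and $3$ occur in $I$. If $3$ does not occur, then $c=10$ and $2$ occurs. If $2$ does not occur, then $c=6$ and $3$ occurs. By the Poincar\'e residue, this monomial gives a non-zero regular form of top degree on the orbifold $P_I$. The form extends to a resolution, because $P_I$ has quotient singularities. So $P_I$ is not rationally connected.

If $c=1$, then $P_I$ is obtained by omitting one coordinate of weight $3$. Let $\zeta\in\CC^*\setminus\{1\}$ fix a non-zero point of the affine cone over $P_I$. Then $\zeta^6=1$. If $\zeta^3\neq1$, then $\zeta$ acts as $-1$ on three tangent directions. Otherwise it acts by a primitive cube root of unity on four tangent directions. So its age is at least $\frac43$, and $P_I$ is terminal by the Reid--Tai criterion. As $K_{P_I}=\OO(1)$ is ample, $P_I$ is of general type.
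\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The field $\Bbbk=\CC(U)^A=\CC(t_0,\ldots,t_n)$ is isomorphic to a subfield of $\CC$, and
$$
P^{\mathrm{tw}}=\big\{t_0x_0^{d_0}+\cdots+t_nx_n^{d_n}=0\big\}.
$$
Let $\widehat{P}$ be the punctured affine cone over $P^{\mathrm{tw}}$. Let $X$ be the quotient of $\widehat{P}\times\PP^1$ by $\mathbb{G}_m$, acting by
$$
\zeta\cdot\big(x,[y_0:y_1]\big)=\big(\zeta\cdot x,[y_0:\zeta y_1]\big).
$$
Then $X$ has dimension $n$ and maps onto $P^{\mathrm{tw}}$. A non-trivial element of a stabilizer acts on four tangent directions either as $-1$ or by a primitive cube root of unity. So $X$ has terminal quotient singularities.

Let $D_i=\{y_i=0\}$, and denote the pullback of $H$ by the same letter. Then $D_0\cap D_1=\varnothing$ and $D_1\sim D_0+H$. The divisor $aH+bD_1$ is ample for $a,b>0$, and its volume is $\big((a+b)^n-a^n\big)h$, where $h$ is the degree $H^{n-1}$ of $P$. Since
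$$
-K_X\sim 2H+D_0+D_1\sim H+2D_1,
$$
the variety $X$ is Fano. For $u\in[0,2]$ we have $-K_X-uD_0\sim_{\mathbb{R}}(1+u)H+(2-u)D_1$, so
$$
\vol(-K_X-uD_0)=\big(3^n-(1+u)^n\big)h.
$$
This function is strictly concave and vanishes at $u=2$. Hence its integral exceeds $(-K_X)^n$. So $\beta(D_0)<0$, and $X$ is K-unstable.

A rationally connected subvariety of $X$ of dimension at most $n-2$ would map onto a rationally connected subvariety of $P^{\mathrm{tw}}$ of dimension less than $\dim P$. This is impossible by Lemmas~\ref{lem:twist} and~\ref{lem:Fermat}.
\end{proof}

\end{document}
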